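\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Paths}{\mathit{Paths}}
\newcommand{\br}[1]{\{#1\}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Ocneanu quantum groupoids and associative products of essential paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convolution product of the $A_2$ Ocneanu quantum groupoid is the tensor square of an associative product of essential paths. Coquereaux left open whether this extends to other diagrams, possibly after a re-projection. We show that it extends with scalar weights exactly to the diagrams $A_{2n}$, and we give the product and the weights in closed form. Without weights it extends to no larger $ADE$ diagram. We also determine all the finite semisimple quantum groupoids over $\CC$ whose convolution product has an unweighted factorization.
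\end{abstract}

\section{Introduction}

Let $G$ be an $ADE$ diagram with at least two vertices, and let $\cH=\bigoplus_n\cH^n$ be its space of essential paths. Ocneanu \cite{Oc} gave two products to the space $\cB=\bigoplus_n\cH^n\otimes\cH^n$: the composition $\circ$ of endomorphisms, and a convolution $\star$ defined by cells. Together they make $\cB$ a weak Hopf algebra, or quantum groupoid \cite{BNS,PZ,CT}.

The case of $A_2$ was worked out by Coquereaux \cite{Coq}. There the whole convolution table follows from one associative product $\times$ on $\cH$:
$$
(u\otimes v)\star(u'\otimes v')=(u\times u')\otimes(v\times v').
$$
The product $\times$ joins two paths and erases the round trip at the junction. Section 8.1 of \cite{Coq} leaves two problems open. The first is to define such a product, filtered by the length, on other diagrams. The second is to obtain $\star$ as the tensor square, possibly re-projected, of some associative product on $\cH$.

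Several descriptions of $\star$ are now available. It is built from cells in \cite{CT}, from quantum $6j$ symbols for the $A$ series in \cite{Coq6j}, and from a module category in \cite{Ha,Os}. The closest works to ours are \cite{CG} and \cite{Tr}. Coquereaux and Garc\'{\i}a \cite{CG} construct a graded associative product on $\cH$. Its tensor square gives only the top degree part of $\star$, and the resulting weak bialgebra has no antipode. They mention a filtered product but do not construct it. Trinchero \cite{Tr} obtains all of $\star$ without cells. He multiplies in the infinite dimensional space of all paths and then applies a projection that couples the two factors, so that no product on $\cH$ is involved. To our knowledge the two problems have remained open.

We solve them here, and we treat the second one for every finite dimensional semisimple weak Hopf algebra $\cB$ over $\CC$. Let $\cH^i$ be the irreducible representations of $\cB$, with fusion coefficients $N_{ij}^k$. Put $\cH=\bigoplus_i\cH^i$ and denote duals by hats. The convolution is the product of $\hB=\bigoplus_i\cH^i\otimes\hH^i$. We look for products $\times$ on $\cH$ and $\times'$ on $\hH$ such that
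\begin{equation}\label{fact}
(u\otimes v)\star(u'\otimes v')=\sum_k\omega_{ij}^k\;(u\times u')_k\otimes(v\times'v')_k
\end{equation}
for all $u\otimes v\in\cH^i\otimes\hH^i$ and $u'\otimes v'\in\cH^j\otimes\hH^j$. The subscript $k$ selects a component, and the \emph{weights} $\omega_{ij}^k$ are non-zero numbers. When all weights are $1$, the right hand side is the tensor product of $\times$ and $\times'$ followed by the natural projection $P_0:\cH\otimes\hH\to\hB$.

We say that $\star$ \emph{factorizes} if (\ref{fact}) holds with all weights equal to $1$, for two associative products whose components $(i,j)\to k$ vanish when $N_{ij}^k=0$. For a tensor square this last condition is automatic (section \ref{sec:fact}).

\paragraph{Theorem 1.} {\it The convolution product of a finite dimensional semisimple weak Hopf algebra $\cB$ over $\CC$ factorizes if and only if the category of representations of $\cB$ is tensor equivalent to the category $\Vect_\Gamma$ of vector spaces graded by a finite groupoid $\Gamma$, with trivial associator. No re-projection is then needed.}

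\medskip
No $C^*$ structure, braiding or pivotal structure is assumed. For $ADE$ diagrams we identify $\hH$ with $\cH$ and obtain more precise statements.

\paragraph{Theorem 2.} {\it Equation (\ref{fact}) holds for some weights and some associative product $\times=\times'$ if and only if $G=A_{2n}$ for some $n\ge1$. The product is then unique up to a rescaling of the spaces $\cH^p$. It is given by (\ref{times}) and (\ref{gamma}), the weights are given by (\ref{omega}), and}
$$
(\cH,\times)\simeq M(2,\CC)\oplus M(4,\CC)\oplus\dots\oplus M(2n,\CC).
$$

\paragraph{Theorem 3.} {\it Let $G\neq A_2$. No associative product on $\cH$ satisfies
\begin{equation}\label{reproj}
(u\otimes v)\star(u'\otimes v')=P\big((u\times u')\otimes(v\times v')\big)
\end{equation}
with $P=P_0$. No associative product that respects the parity of lengths satisfies (\ref{reproj}) with any linear projection $P$ of $\cH\otimes\cH$ onto $\cB$.}

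\medskip
For $n=1$, Theorem 2 gives back the tables of \cite{Coq}. The algebra $(\cH,\times)$ turns out to be a deformed preprojective algebra in the sense of \cite{CBH}. The graded case is related to quantum $SL(2)$ in \cite{MOV}, and the flat deformations are described by Etingof and Eu \cite{EE}, who note that the generic ones are semisimple in type $A$. The mere existence of filtered deformations is therefore not new. What Theorem 2 adds is the relation with $\star$, the uniqueness and the closed formulae.

Sections \ref{sec:paths} and \ref{sec:B} fix the notation and reduce the problem to one about intertwiners. Theorems 2 and 3 are proved in section \ref{sec:H} by calculations on paths. Theorem 1 is proved in section \ref{sec:general}, which can be read independently of section \ref{sec:H}.

\section{Paths and essential paths}\label{sec:paths}

\subsection{Annihilation operators and projectors}

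Let $\kappa\ge3$ be the Coxeter number of $G$. It is odd exactly for the diagrams $A_{2n}$. We put
$$
\theta=\pi/\kappa,\qquad \ell=\kappa-2,\qquad [n]=\frac{\sin n\theta}{\sin\theta},\qquad \beta=[2].
$$
Let $\mu$ be the Perron--Frobenius vector of $G$. The space $\Paths$ is an algebra under concatenation, written $uv$. Its unit $\one$ is the sum of the vertices. Elementary paths are orthonormal. For $1\le i<n$ one defines
$$
c_i(a_0,\dots,a_n)=\delta_{a_{i-1},a_{i+1}}\sqrt{\mu_{a_i}/\mu_{a_{i-1}}}\;(a_0,\dots,a_{i-1},a_{i+2},\dots,a_n).
$$
The adjoint $c_i^\dag$ inserts, after the first $i-1$ edges, the element
$$
z=\sum_{a\sim b}\sqrt{\mu_b/\mu_a}\;(a,b,a).
$$
These operators are the caps and cups of the Temperley--Lieb calculus. In particular $c_ic_i^\dag=\beta$ and $c_{i\pm1}c_i^\dag=1$.

The space $\cH^n$ is the common kernel of the $c_i$ in length $n$. It is non-zero exactly for $0\le n\le\ell$. The orthogonal projector $f_n$ onto $\cH^n$ is the Jones--Wenzl projector (it is zero for $n>\ell$). We write $1\otimes f_n$ for its action on the last $n$ edges of a path of length $n+1$. We shall use the partial trace formula and the single clasp expansion \cite{KL,FK}:
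\begin{align}
c_1(1\otimes f_{n+1})c_1^\dag&=\frac{[n+2]}{[n+1]}\,f_n &&(0\le n\le\ell),\label{ptr}\\
f_n&=(1\otimes f_{n-1})\Big(1+\sum_{s=1}^{n-1}(-1)^s\frac{[n-s]}{[n]}\,c_1^\dag c_s\Big)&&(1\le n\le\ell).\label{clasp}
\end{align}

\subsection{Removing round trips}

For $u\in\cH^p$, $v\in\cH^q$ and $0\le j\le\min(p,q)$, we set
$$
p'=p-j,\qquad q'=q-j,\qquad r=p'+q',
$$
$$
u\bullet_jv=f_r\,c_{p-j+1}\cdots c_{p-1}c_p\,(uv)\in\cH^r .
$$
Thus $\bullet_j$ removes $j$ nested round trips at the junction, and $\bullet_0$ is the graded product of \cite{CG}. We put $\bullet_j=0$ for $j>\min(p,q)$.

The triple $(p,q,j)$ is \emph{admissible} if $0\le j\le\min(p,q)$ and $p+q-j\le\ell$. Recoupling theory \cite{KL} gives the following facts. The map $\bullet_j:\cH^p\otimes\cH^q\to\cH^r$ vanishes unless the triple is admissible. For admissible triples,
\begin{equation}\label{theta}
\bullet_j\,\bullet_k^\dag=\delta_{jk}\,\Theta_j(p,q),\qquad
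\Theta_j(p,q)=\frac{[r+j+1]!\,[j]!\,[p']!\,[q']!}{[p]!\,[q]!\,[r+1]!}>0 .
\end{equation}
Finally, $\sum_j\Theta_j^{-1}\bullet_j^\dag\,\bullet_j$ is the projector onto the pairs of paths with matching endpoints. Sums over $j$ always run over admissible values.

\section{The algebra $(\cB,\circ)$ and its dual}\label{sec:B}

\subsection{The convolution product}

Let $\cB=\bigoplus_i\End\cH^i$ be a finite dimensional semisimple weak Hopf algebra. The tensor product of two representations is the subspace $\Delta(1)(V\otimes W)$ of $V\otimes W$. With this product the representations form a multi-fusion category $\cC$, which is a fusion category when the unit object is irreducible \cite{ENO}.

Decompose the product of $\cH^i$ and $\cH^j$ into irreducibles. For each $k$ this gives intertwiners
$$
\rho_\nu:\cH^i\otimes\cH^j\to\cH^k,\qquad \iota_\nu:\cH^k\to\cH^i\otimes\cH^j,\qquad 1\le\nu\le N_{ij}^k,
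$$
with $\rho_\nu\iota_{\nu'}=\delta_{\nu\nu'}$. For $\xi\in\cB$, the element $\Delta\xi$ acts on $\cH^i\otimes\cH^j$ as $\sum_{k,\nu}\iota_\nu\,\xi\,\rho_\nu$. We identify $u\otimes v\in\cH^i\otimes\hH^i$ with the linear form $\xi\mapsto v(\xi u)$. The product dual to $\Delta$ is then
\begin{equation}\label{conv}
(u\otimes v)\star(u'\otimes v')=\sum_{k,\nu}\rho_\nu(u\otimes u')\otimes\iota_\nu^T(v\otimes v').
\end{equation}

\subsection{The case of a diagram}

For the quantum groupoid of $G$, the irreducible representations are the spaces of essential paths, and the intertwiners are $\bullet_j$ and $\Theta_j^{-1}\bullet_j^\dag$ (see \cite{Os,Tr}). We identify $\hH$ with $\cH$ through the bilinear form that makes elementary paths orthonormal. This also identifies $\hB$ with $\cB$. All our operators are real, so (\ref{conv}) becomes
\begin{equation}\label{convADE}
(u\otimes v)\star(u'\otimes v')=\sum_j\frac{(u\bullet_ju')\otimes(v\bullet_jv')}{\Theta_j(p,q)}
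\end{equation}
for $u,v\in\cH^p$ and $u',v'\in\cH^q$. For $A_2$ every $\Theta_j$ equals $1$, and this is the table of \cite{Coq}.

\subsection{Factorizations}\label{sec:fact}

\paragraph{Lemma 1.} {\it Suppose that two bilinear products satisfy (\ref{fact}). Then every $N_{ij}^k$ is $0$ or $1$. If $N_{ij}^k=1$, the components $(i,j)\to k$ of $\times$ and $\times'$ are $\lambda\rho$ and $(\lambda\omega_{ij}^k)^{-1}\iota^T$, for some $\lambda\ne0$. If $N_{ij}^k=0$, at least one of these components vanishes.}

\paragraph{Proof.} Compare the components $k$ of (\ref{fact}) and (\ref{conv}), as elements of
$$
\Hom(\cH^i\otimes\cH^j,\cH^k)\otimes\Hom(\hH^i\otimes\hH^j,\hH^k).
$$
The first is a decomposable tensor. The second is $\sum_\nu\rho_\nu\otimes\iota_\nu^T$. It has rank $N_{ij}^k$, because both families are linearly independent. \qed

\medskip
If $\times'$ is a copy of $\times$ under a graded linear or antilinear bijection $\cH\to\hH$, corresponding components vanish together. A tensor square therefore has no component outside the fusion rules.

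A product $\times$ as in Lemma 1, with no such component, is a morphism $m:A\otimes A\to A$ of $\cC$, where $A$ denotes the object $\cH$. Both bracketings of a triple product vanish on the kernel of $(\Delta\otimes1)\Delta(1)$. Hence $\times$ is associative if and only if $m$ is associative in $\cC$. In the same way the transpose of $\times'$ is a morphism $\delta:A\to A\otimes A$, and $\times'$ is associative if and only if $\delta$ is coassociative.

\paragraph{The unit.} Suppose that the unit object $\cH^0$ is irreducible and that $m$ is associative. The component $(0,i)\to i$ of $m$ is a non-zero multiple $\lambda_i$ of the canonical isomorphism. Associativity on $(0,0,i)$ gives $\lambda_0\lambda_i=\lambda_i^2$, so $\lambda_i=\lambda_0$. The same holds on the right. After dividing $m$ by $\lambda_0$, the inclusion of $\cH^0$ in $A$ is therefore a unit.

\section{The algebra $(\cH,\times)$}\label{sec:H}

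\subsection{Multiplication by an edge}

Choose numbers $h_1,\dots,h_\ell$ and put $h_0=0$. Let the vertices act on $\cH$ by concatenation, and let an edge $x$ act by
\begin{equation}\label{L}
L_xv=x\bullet_0v+h_n\;x\bullet_1v\qquad(v\in\cH^n).
\end{equation}
These operators are compatible with endpoints, so they extend to a representation $L$ of the algebra $\Paths$. Put $y_n=[n+1]h_n$ for $n\le\ell$, and $y_{\ell+1}=0$.

\paragraph{Lemma 2.} {\it One has $L_u\one=u$ for every $u\in\cH$. On $\cH^n$, the operator $L_z$ is the scalar $(y_n+y_{n+1})/[n+1]$.}

\paragraph{Proof.} Every $u\in\cH^{p+1}$ can be written $u=\sum_x x\,u_x$, where $x$ runs over the edges and $u_x\in\cH^p$. By induction, $L_u\one=\sum_xL_xu_x=f_{p+1}u+h_pf_{p-1}c_1u=u$.

Let $v\in\cH^n$. The component of length $n+2$ of $L_zv$ is $f_{n+2}c_1^\dag v=0$. The component of length $n-2$ is a multiple of $c_1c_2c_1^\dag v=c_1v=0$. The component of length $n$ is
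$$
h_n\,f_nc_2c_1^\dag v+h_{n+1}\,c_1(1\otimes f_{n+1})c_1^\dag v=\Big(h_n+h_{n+1}\frac{[n+2]}{[n+1]}\Big)v
$$
by (\ref{ptr}). The second term is absent when $n=\ell$. \qed

\medskip
We want $L_z=\beta$. To solve this equation we split each quantum integer into two factors:
$$
\begin{array}{c|cc}
 & n\ \mbox{even} & n\ \mbox{odd}\\ \hline
\br{n} & \sin(n\theta/2) & \cos(n\theta/2)\\
\an{n} & \cos(n\theta/2) & \sin(n\theta/2)
\end{array}
\qquad\qquad t=\frac{\cos\theta}{\cos(\theta/2)} .
$$
Both factors are positive for $1\le n\le\kappa-1$, and
$$
[n]=\frac{2\br n\an n}{\sin\theta},\qquad \br n+\br{n+2}=2\cos(\theta/2)\,\an{n+1}.
$$
The recursion $y_0=0$, $y_n+y_{n+1}=\beta[n+1]$ therefore has the unique solution $y_n=2t\br n\br{n+1}/\sin\theta$. The boundary condition $y_{\ell+1}=0$ reads $\br\kappa=0$. Now $\br\kappa$ is $0$ for odd $\kappa$ and $1$ for even $\kappa$. We have proved:

\paragraph{Lemma 3.} {\it The equation $L_z=\beta$ has a solution if and only if $\kappa$ is odd. The solution is then $h_n=t\br n/\an{n+1}$. In particular $h_1=1$.}

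\subsection{The product for $A_{2n}$}

Let $\kappa$ be odd and take these values of $h_n$. Then $L$ is a representation of
$$
\Pi=\Paths/(z-\beta\one).
$$
In each length, the orthogonal complement of the essential paths is the sum of the images of the $c_i^\dag$. In $\Pi$ one has $c_i^\dag w=\beta w$. By induction on the length, the map $\cH\to\Pi$ is surjective. It is injective because $L_u\one=u$. So $\cH$ inherits an associative product from $\Pi$, and evaluation on $\one$ shows that this product is $u\times v=L_uv$.

We write $\br n!=\br1\cdots\br n$ and $\an n!=\an1\cdots\an n$. Empty products equal $1$.

\paragraph{Proposition 1.} {\it For $u\in\cH^p$ and $v\in\cH^q$,
\begin{equation}\label{times}
u\times v=\sum_j\gamma_j(p,q)\;u\bullet_jv,
\end{equation}
where}
\begin{equation}\label{gamma}
\gamma_j(p,q)=(-1)^{j(p-j)(q-j)}\,t^j\,
\frac{\br p!\,\br q!}{\br j!\,\br{p-j}!\,\br{q-j}!}\;
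\frac{\an{p+q-2j+1}!}{\an{p+q-j+1}!}.
\end{equation}

\paragraph{Proof.} We use induction on $p$. The formula gives $\gamma_0=1$, which settles $p=0$. Let $u=\sum_xx\,u_x\in\cH^{p+1}$, so that $u\times v=\sum_xL_x(u_x\times v)$. For an admissible triple $(p,q,j)$ we claim that
\begin{equation}\label{two}
\sum_xx\bullet_0(u_x\bullet_jv)=u\bullet_jv,\qquad
\sum_xx\bullet_1(u_x\bullet_jv)=(-1)^{p'}\frac{[q']}{[r]}\;u\bullet_{j+1}v,
\end{equation}
the second relation being needed only for $r\ge1$.

The first relation follows from $f_{r+1}(1\otimes f_r)=f_{r+1}$. For the second, let $w$ be obtained from $uv$ by the $j$ contractions at the junction. It has length $r+1$. Since $u$ and $v$ are essential, $c_sw=0$ unless $s=p'+1$. By (\ref{clasp}) and $c_1c_2^\dag=1$, the left hand side is
$$
f_{r-1}c_1(1\otimes f_r)w=\sum_{s=0}^{r-1}(-1)^s\frac{[r-s]}{[r]}\,f_{r-1}c_{s+1}w .
$$
Only $s=p'$ can contribute, and (\ref{two}) follows.

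We now insert (\ref{two}) into (\ref{L}). It remains to check that, when $(p+1,q,j+1)$ is admissible,
\begin{equation}\label{rec}
\gamma_{j+1}(p+1,q)=\gamma_{j+1}(p,q)+(-1)^{p'}\,\frac{t\,\br{q'}\an{q'}}{\an r\an{r+1}}\;\gamma_j(p,q).
\end{equation}
The first term on the right is absent if $p'=0$. The other triples that occur are admissible. Put $J=j+1$ and divide (\ref{rec}) by
$$
(-1)^{Jp'(q'-1)}\,t^J\,\frac{\br p!\,\br q!\,\an{r-1}!}{\br J!\,\br{p'}!\,\br{q'-1}!\,\an{r+J}!}.
$$
It becomes
\begin{equation}\label{trig}
\br{p'+J}\an r=(-1)^{J(q'+1)}\br{p'}\an{r+J}+(-1)^{p'(J+q'+1)}\br J\an{q'} .
\end{equation}
This includes the case $p'=0$, since $\br0=0$.

Let $\psi=(\pi+\theta)/2$ and $\sigma_n=(-1)^{n(n-1)/2}$. Then
$$
\sin n\psi=\sigma_n\br n,\qquad \cos n\psi=(-1)^n\sigma_n\an n,\qquad \sigma_{m+n}=(-1)^{mn}\sigma_m\sigma_n .
$$
With these substitutions, (\ref{trig}) is the identity
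$$
\sin\big((p'+J)\psi\big)\cos(r\psi)=\sin(p'\psi)\cos\big((r+J)\psi\big)+\sin(J\psi)\cos(q'\psi).
$$
Both sides equal $\frac12\sin\big((2p'+q'+J)\psi\big)+\frac12\sin\big((J-q')\psi\big)$. \qed

\subsection{The weights}

No $\gamma_j(p,q)$ vanishes on an admissible triple. Comparing (\ref{times}) with (\ref{convADE}), we obtain (\ref{fact}) with $\times'=\times$ and with the weight $\omega_j(p,q)=1/(\gamma_j^2\Theta_j)$ on the component of length $r$.

Put $\tau_n=\br n/\an n$. This is $\tan(n\theta/2)$ for even $n$ and $\cot(n\theta/2)$ for odd $n$. Write $\tau_n!=\tau_1\cdots\tau_n$. The numerator and the denominator of $\Theta_j$ both contain $2r+2j+1$ quantum integers, so each $[n]$ may be replaced there by $\br n\an n$. The result is
\begin{equation}\label{omega}
\omega_j(p,q)=t^{-2j}\;\frac{\tau_j!\;\tau_{p-j}!\;\tau_{q-j}!\;\tau_{p+q-2j+1}!}{\tau_p!\;\tau_q!\;\tau_{p+q-j+1}!}.
\end{equation}

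\paragraph{Examples.} One always has $\gamma_0=\omega_0=1$, and both families are symmetric in $p$ and $q$. For $A_2$ the only other triple is $(1,1,1)$, with $\gamma=\omega=1$. For $A_4$, where $\beta$ is the golden ratio, the other values are
$$
\begin{array}{c|ccccccc}
p,q,j & 1,1,1 & 1,2,1 & 1,3,1 & 2,2,1 & 2,2,2 & 2,3,2 & 3,3,3\\ \hline
\gamma & 1 & \beta^{-1} & \beta & -1 & \beta^{-1} & 1 & 1\\
\omega & \beta^{-1} & \beta^2 & \beta^{-1} & \beta^2 & \beta & \beta & 1
\end{array}
$$

\subsection{$(\cH,\times)$ as a sum of blocks}

Number the vertices of $A_{2n}$ from $1$ to $2n$, so that $\mu_a=[a]$. Fix $1\le s\le n$ and put
$$
\zeta_a=\frac{t}{\sin\theta}\Big(\sin\big((a+\tfrac12)\theta\big)+(-1)^{a-s}\sin\big((s-\tfrac12)\theta\big)\Big).
$$
Then $\zeta_{a-1}+\zeta_a=\beta[a]$. Moreover $\zeta_{s-1}=\zeta_{\kappa-s}=0$, and $\zeta_a>0$ between these two indices.

Let $E_{ab}$ be matrix units with $s\le a,b\le\kappa-s$. We represent $\Paths$ by
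$$
(a)\mapsto E_{aa},\qquad (a,a+1)\mapsto\frac{\zeta_a}{\sqrt{[a][a+1]}}\,E_{a,a+1},\qquad (a+1,a)\mapsto E_{a+1,a}.
$$
Vertices and edges not contained in the interval are sent to zero. The image of $z$ is $\sum_a[a]^{-1}(\zeta_{a-1}+\zeta_a)E_{aa}=\beta$. We thus have a representation of $\Pi\simeq\cH$. It is irreducible, since every edge of the interval has a non-zero image. Its dimension is $2(n-s+1)$.

These $n$ representations are inequivalent, and
$$
\dim\cH=\sum_{p=0}^{2n-1}(p+1)(2n-p)=2^2+4^2+\dots+(2n)^2 .
$$
Their sum is therefore an isomorphism from $(\cH,\times)$ onto $M(2,\CC)\oplus\dots\oplus M(2n,\CC)$.

\subsection{Uniqueness, and the other diagrams}

Let $G$ be any $ADE$ diagram, and suppose that an associative product $\times=\times'$ satisfies (\ref{fact}). By Lemma 1, it has the form $\sum_jg_j(p,q)\,\bullet_j$, with $g_j(p,q)\ne0$ for all admissible triples.

Rescaling each $\cH^p$ by $\lambda_p$ multiplies $g_j(p,q)$ by $\lambda_p\lambda_q/\lambda_r$. By section \ref{sec:fact}, we can choose $\lambda_0$ so that $\one$ is the unit. We then choose $\lambda_1$ so that $g_1(1,1)=1$, and $\lambda_2,\dots,\lambda_\ell$ successively so that $g_0(1,q)=1$ for $q<\ell$.

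Left multiplication by an edge now has the form (\ref{L}), with $h_1=1$. By associativity, the identity on vertices and edges extends to a homomorphism $F:\Paths\to(\cH,\times)$, and $L_w$ is left multiplication by $F(w)$. Since $F(z)=f_2z+c_1z=\beta\one$, we have $L_z=\beta$. By Lemma 3, $\kappa$ is odd and the $h_n$ are those used above. For $u\in\cH$ we have $F(u)=L_u\one=u$, hence $u\times v=L_uv$. This completes the proof of Theorem 2. \qed

\subsection{Re-projections}

We now prove Theorem 3. Equation (\ref{reproj}) with $P=P_0$ is (\ref{fact}) with all weights equal to $1$. By Theorem 2 it forces $G=A_{2n}$, and the weights (\ref{omega}) must become $1$ after a rescaling. If $n\ge2$, the ratio
$$
\frac{\omega_1(1,2)\,\omega_0(1,1)}{\omega_1(1,1)\,\omega_0(1,0)}=\frac{\tau_1}{\tau_3}=\frac{\beta+1}{\beta-1}
$$
is unchanged by rescalings and differs from $1$. This proves the first statement.

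Now let $P$ be any linear projection onto $\cB$, and suppose that $\times$ respects parity and satisfies (\ref{reproj}). Let $\cH^\epsilon$ be the even or the odd part of $\cH$. It suffices to show that $P=P_0$ on $\cH^\epsilon\otimes\cH^\epsilon$, since (\ref{reproj}) only involves these two subspaces.

Choose $p,q$ with $|p-q|\le1$ and with $p+q\in\{\ell-1,\ell\}$ of parity $\epsilon$. Every length $r\le\ell$ of that parity then comes from an admissible triple $(p,q,j)$. By (\ref{theta}), the map $U=\sum_j\Theta_j^{-1/2}\bullet_j$ from $\cH^p\otimes\cH^q$ to $\cH^\epsilon$ is surjective. Let $T:\cH^p\otimes\cH^q\to\cH^\epsilon$ be the restriction of $\times$. Equations (\ref{reproj}) and (\ref{convADE}) give
$$
P(Tx\otimes Ty)=P_0(Ux\otimes Uy)\qquad(x,y\in\cH^p\otimes\cH^q).
$$
If $Tx=0$, then $P_0(Ux\otimes Ux)=0$, so $Ux=0$. Thus $U=gT$ for a surjective linear map $g$ from the image of $T$ onto $\cH^\epsilon$. Counting dimensions, we see that $T$ is surjective. Hence $P=P_0(g\otimes g)$ on $\cH^\epsilon\otimes\cH^\epsilon$.

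For $w\in\cH^r\subset\cH^\epsilon$ we get $w\otimes w=P(w\otimes w)=\sum_s(gw)_s\otimes(gw)_s$, so $gw=\pm w$. Being linear, $g$ is a sign on each $\cH^r$. Therefore $P_0(g\otimes g)=P_0$. \qed

\paragraph{Note.} The diagrams are bipartite. The parity condition therefore holds for every product that vanishes on non-matching paths and preserves the two outer endpoints.

\section{General quantum groupoids}\label{sec:general}

One direction of Theorem 1 is immediate. If $\cC\simeq\Vect_\Gamma$, there are associative isomorphisms from the product of $\cH^i$ and $\cH^j$ to $\cH^{ij}$, for composable $i,j\in\Gamma$, and the other products are zero. Take these isomorphisms for $\times$ and the transposes of their inverses for $\times'$. Then (\ref{conv}) has at most one term, namely $(u\times u')\otimes(v\times'v')$.

For the converse we work inside $\cC$, which we may suppose strict. From now on $\otimes$ is its tensor product, $\one$ its unit object, and $X_i$ its simple objects. The dual of $X_i$ has label $\bar\imath$. By section \ref{sec:fact}, it remains to prove the following statement.

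\paragraph{Proposition 2.} {\it Let $\cC$ be a multi-fusion category over $\CC$ with all $N_{ij}^k\le1$, and let $A=\bigoplus_iX_i$. Suppose that $m:A\otimes A\to A$ is associative, that $\delta:A\to A\otimes A$ is coassociative, and that their components satisfy
\begin{equation}\label{md}
m_{ij}^k\,\delta_{ij}^k=N_{ij}^k\;\mathrm{id}_{X_k}.
\end{equation}
Then $\cC\simeq\Vect_\Gamma$ for a finite groupoid $\Gamma$.}

\medskip
By (\ref{md}), the restriction of $m$ to each $X_i\otimes X_j$ is a monomorphism. Until section \ref{sec:multi} we suppose that $\one=X_0$ is simple. Let $\eta:\one\to A$ and $\epsilon:A\to\one$ be the inclusion and the projection. We rescale $m$ as in section \ref{sec:fact}, and $\delta$ by the inverse factor. Then $\eta$ is a unit for $m$ and, by (\ref{md}), $\epsilon$ is a counit for $\delta$.

We shall construct dimensions $d_i$ and study the number $\sum_id_i/\sum_i|d_i|^2$. We prove that it is a non-zero algebraic integer whose conjugates all lie in $[0,1]$.

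\subsection{Dimensions}

The pairing $\ev=\epsilon m$ is non-zero exactly on the summands $X_{\bar\imath}\otimes X_i$. It is therefore non-degenerate. Let $\coev:\one\to A\otimes A$ be the corresponding copairing. We use these two maps to take $A$ as its own left dual. Associativity gives $\ev(m\otimes1)=\ev(1\otimes m)$.

The next calculation is the usual one for the Nakayama automorphism of a Frobenius algebra (cf.\ \cite{FS}). The two morphisms
$$
(m\otimes1)(1\otimes\coev)\qquad\mbox{and}\qquad(1\otimes m)(\coev\otimes1)
$$
both solve the equation $(1\otimes\ev)(\nabla\otimes1)=m$. They are therefore equal, and we call them $\nabla$. The second expression also gives $(\ev\otimes1)(1\otimes\nabla)=m$. With $\ev_2=\ev(1\otimes\ev\otimes1)$ we obtain
$$
\ev_2(\nabla\otimes1\otimes1)=\ev(1\otimes m),\qquad \ev_2(1\otimes1\otimes\nabla)=\ev(m\otimes1).
$$
These equations say that $m^*=\nabla$ and $\nabla^*=m$. So the identity map $\varphi_A:A\to A^{**}$ is an isomorphism of algebras.

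Since $A$ contains each simple object once and $X_i^{**}\simeq X_i$, the map $\varphi_A$ extends to a natural isomorphism $\varphi_X:X\to X^{**}$. Multiplicativity and naturality give
$$
m^{**}(\varphi_{X_i}\otimes\varphi_{X_j})=\varphi_A\,m=m^{**}\varphi_{X_i\otimes X_j}
$$
on $X_i\otimes X_j$. As $m^{**}$ is a monomorphism on $X_i^{**}\otimes X_j^{**}$, we can cancel it. Hence $\varphi$ is a pivotal structure.

Traces will be taken with respect to $\varphi$, by closing strands on the right. The dimension $d(X)=\operatorname{tr}(\mathrm{id}_X)$ is a character of the fusion ring. Every such character $\chi$ satisfies $\chi_{\bar\imath}=\overline{\chi_i}$, because the vector $(\chi_k)$ is an eigenvector of the real matrix $N_i$ and of its transpose $N_{\bar\imath}$. With $d_i=d(X_i)$ we put
$$
D_1=\sum_id_i=d(A)=\ev\circ\coev,\qquad D_2=\sum_id_id_{\bar\imath}>0 .
$$

\subsection{Separability}\label{sec:sep}

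We use two known results.
\begin{itemize}
\item[(a)] A simple algebra in a finite tensor category is exact (Coulembier, Stroi\'nski and Zorman \cite{CSZ}). In a fusion category, this means that its category of modules is semisimple.
\item[(b)] Over $\CC$, the module functors between two semisimple module categories over a fusion category form a semisimple category \cite[Theorem 2.16]{ENO}.
\end{itemize}

A non-zero ideal of $A$ contains some $X_i$, hence $X_0$, hence $A$. By (a), the category $\cM$ of right $A$-modules is semisimple. Its module endofunctors are the $A$-bimodules, so by (b) the map $m$ has a bimodule section $s$. Put $e=s\eta$. Then
$$
(m\otimes1)(1\otimes e)=s=(1\otimes m)(e\otimes1),\qquad me=\eta .
$$
We have $(1\otimes\epsilon)e=\lambda\eta$ for some scalar $\lambda$. Applying $1\otimes\epsilon$ to the first relation gives $\lambda\,\mathrm{id}_A=(1\otimes\ev)(e\otimes1)$, that is, $e=\lambda\,\coev$. The second relation then gives $1=\epsilon me=\lambda D_1$. In particular
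\begin{equation}\label{nonzero}
D_1\neq0 .
\end{equation}

\subsection{The projectors $\pi_i$ and the fusion algebra}

Give $\End(A)$ the product $f*g=m(f\otimes g)\delta$, and let $\pi_i$ be the projector onto $X_i$. By (\ref{md}) and Schur's lemma,
$$
\pi_i*\pi_j=\sum_kN_{ij}^k\,\pi_k .
$$
So $(\End(A),*)$ is the fusion algebra. Consider the element
$$
E=D_2^{-1}\sum_id_{\bar\imath}\,\pi_i .
$$
From $N_{ji}^k=N_{\bar kj}^{\bar\imath}$ we get $\pi_j*E=d_jE$, and hence $E*E=E$. Also $\epsilon E\eta=1/D_2$.

\paragraph{Lemma 4.} {\it The number $D_1/D_2$ is an algebraic integer.}

\paragraph{Proof.} We use $\varphi$ to identify left and right duals. The dual of the coalgebra $(A,\delta,\epsilon)$ is an algebra $A'$, isomorphic to $A$ as an object. Let $(K,L)$ be either $(A,A')$ or $(A',A)$. Denote by $\epsilon_L:L\to\one$ the unique morphism with $\epsilon_L\eta_L=1$.

The space $\Hom(\one,K\otimes L)$ is an algebra for the product
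$$
x\cdot y=(m_K\otimes m_L)(1\otimes y\otimes1)\,x .
$$
Bending the input of an endomorphism of $A$, to the right or to the left, identifies this algebra with $(\End(A),*)$ or with its opposite. Thus $E$ gives an idempotent $x$ such that $(1\otimes\epsilon_L)x=\eta_K/D_2$. By associativity,
$$
T=(m_K\otimes m_L)(1\otimes x\otimes1)
$$
is an idempotent endomorphism of $K\otimes L$.

The partial trace of $m_L$ over its last input is a morphism $L\to\one$. Its value on $\eta_L$ is $d(L)=D_1$, so it equals $D_1\epsilon_L$. The partial trace of $T$ over $L$ is therefore
\begin{equation}\label{ptrT}
D_1\,(m_K\otimes\epsilon_L)(1\otimes x)=(D_1/D_2)\,\mathrm{id}_K .
\end{equation}

Now take the alternating product $A\otimes A'\otimes A\otimes\cdots$ with $n+1$ factors. Let $T_s$ be the operator $T$ acting on the factors $s$ and $s+1$. The operators $T_s$ and $T_{s+1}$ commute, because they multiply their common factor on the left and on the right respectively. More distant ones act on disjoint factors. Hence $T_1\cdots T_n$ is an idempotent.

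Closing the factors one at a time from the right and using (\ref{ptrT}), we find that its trace is $D_1(D_1/D_2)^n$. This trace is also the dimension of its image, so it belongs to $\Lambda=\sum_i\ZZ\,d_i$. By (\ref{nonzero}), the ring $\ZZ[D_1/D_2]$ is contained in the finitely generated abelian group $D_1^{-1}\Lambda$. \qed

\subsection{Galois conjugates}

The fusion algebra acts on the Hilbert space that has the simple objects of $\cM$ as an orthonormal basis. The operators $X_i$ and $X_{\bar\imath}$ are adjoint. The module $A$ is simple, since $\End_A(A)=\Hom(\one,A)=\CC$. It gives a unit vector $\Omega$, and for all $i$
\begin{equation}\label{vac}
(\Omega,X_i\Omega)=\dim\Hom_A(X_i\otimes A,A)=\dim\Hom(X_i,A)=1 .
\end{equation}

Let $\sigma$ be an automorphism of $\overline{\mathbb Q}$. Then $\chi_i=\sigma(d_i)$ is again a character of the fusion ring. The element
$$
E_\chi=\sum_i\chi_{\bar\imath}X_i\Big/\sum_i\chi_i\chi_{\bar\imath}
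$$
is idempotent, like $E$. It is self-adjoint because $\chi_{\bar\imath}=\overline{\chi_i}$. By (\ref{vac}),
$$
\sigma(D_1/D_2)=(\Omega,E_\chi\Omega)\in[0,1].
$$
By Lemma 4 and (\ref{nonzero}), the product of the conjugates of $D_1/D_2$ is a non-zero integer. All of them are therefore equal to $1$.

It follows that $E_d\Omega=\Omega$, hence $X_i\Omega=d_i\Omega$. Equation (\ref{vac}) now gives $d_i=1$ for every $i$. Then $\sum_kN_{ij}^k=d_id_j=1$, so every simple object is invertible.

\subsection{Arbitrary unit objects}\label{sec:multi}

In general $\one=\bigoplus_s\one_s$, and $\cC$ is the sum of the components $\cC_{st}=\one_s\otimes\cC\otimes\one_t$. The hypotheses of Proposition 2 restrict to each fusion category $\cC_{tt}$, whose simple objects are thus invertible.

Let $X\in\cC_{st}$ be simple. By Frobenius reciprocity, $X^*\otimes X$ is the sum of the simple objects $g\in\cC_{tt}$ such that $X\otimes g\simeq X$, each taken once. For such a $g$ we also have $g\otimes X^*\simeq X^*$. Let $m_1:X\otimes g\to X$ and $m_2:g\otimes X^*\to X^*$ be the corresponding components of $m$. Since $m$ is associative and is a monomorphism on $X\otimes X^*$,
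$$
m_1\otimes\mathrm{id}_{X^*}=\mathrm{id}_X\otimes m_2 .
$$
Close the last strand by means of any isomorphism $X^*\to X^{***}$. The trace of such an isomorphism is non-zero \cite[sections 2.1 and 2.4]{ENO}. On the left we get a non-zero multiple of $m_1$. On the right we get $\mathrm{id}_X$ tensored with a morphism $g\to\one$. Hence $g=\one_t$.

Thus $X^*\otimes X\simeq\one_t$, and in the same way $X\otimes X^*\simeq\one_s$. The labels $i$ therefore form a finite groupoid $\Gamma$. The components of $m$ are associative isomorphisms $X_i\otimes X_j\to X_{ij}$, which define a tensor equivalence $\Vect_\Gamma\to\cC$. This proves Proposition 2 and Theorem 1. \qed

\section{Remarks}

\subsection{A statement about $6j$ symbols}

In a multiplicity-free category, take the components of $m$ as bases of the spaces of intertwiners. Associativity of $m$ and coassociativity of $\delta$ then say that all the row sums and all the column sums of the associativity matrices equal $1$. By Proposition 2, the categories $\Vect_\Gamma$ are the only multiplicity-free fusion categories over $\CC$ that admit such bases.

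The characteristic of the field matters here. The Fibonacci category, with $X\otimes X=\one\oplus X$, has one non-trivial associativity matrix:
$$
\begin{pmatrix}\phi^{-1}&x\\ y&-\phi^{-1}\end{pmatrix},\qquad \phi^2=\phi+1,\quad xy=\phi^{-1}.
$$
In characteristic $2$ we may take $x=y=\phi$, and all the sums are then equal to $1$. Proposition 2 is therefore false in that characteristic, and cannot follow from the pentagon equation by a calculation valid over every field.

\subsection{Generalizations}

By Theorem 1, a single non-invertible simple object prevents a factorization. This conclusion depends only on the fusion rules. It is insensitive to the phase conventions chosen for the cells, and to any change of identification $u\otimes v\mapsto gu\otimes g'v$ by graded bijections. It applies to all Di Francesco--Zuber graphs of level at least $2$. More generally it applies to every module category over $SU(N)$ at level at least $2$, since the fundamental representation is then not invertible.

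We have classified the weighted factorizations only for $ADE$ diagrams. For other quantum groupoids Lemma 1 shows that they require multiplicity-free fusion rules, and the diagrams with even Coxeter number show that this condition is not sufficient for a weighted tensor square.

\end{document}
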